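\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ques}[teo]{Question}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dlp}{\mathrm{dim}_{\ell^p}}

\title{Weak isomorphisms and the collapse of $\ell^p$ dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Von Neumann dimension is preserved by weak isomorphisms, that is, by bounded equivariant maps which are injective and have dense image. It is shown that no $\ell^p$ dimension with $p\neq2$ can share this property, already for the Heisenberg group. If $\Gamma$ is finitely generated, elementary amenable or linear, and not virtually abelian, then for each $m$ a single convolution with summable kernel is a weak isomorphism $\ell^p(\Gamma)^m\to\ell^p(\Gamma)$ for all $p\in\,]1,2[$. Its adjoint is a weak isomorphism $\ell^p(\Gamma)\to\ell^p(\Gamma)^m$ for all $p\in\,]2,\infty[$. For virtually abelian groups this is impossible when $m>1$. Equivariant injections $\ell^p(\Gamma)^m\to\ell^p(\Gamma)$, $p\in[1,2[$, exist for every countable group which has infinite exponent modulo its FC-centre.
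\end{abstract}

%-------------------------------------------------------------------
\section{Introduction}\label{sintro}
%-------------------------------------------------------------------

Let $\Gamma$ be a countable group, let $\kk$ be $\rr$ or $\mathbb{C}$, and let $V$ be a finite dimensional normed space over $\kk$. The group acts on $\ell^p(\Gamma;V)$ by left translation. When $p=2$, closed invariant subspaces have a von Neumann dimension. This dimension cannot decrease under a bounded equivariant injection, and it is preserved by a \emph{weak isomorphism}, meaning such an injection with dense image. These facts are what make it usable in reduced cohomology, where images are rarely closed (see Cheeger and Gromov \cite{CG}).

Following a question of Gromov \cite[p.~353]{Gro}, Gournay \cite{Go1,Go2} looked for an $\ell^p$ dimension which would likewise be monotone under equivariant injections. Hayes \cite{Ha1,Ha2} developed a related theory for sofic groups. Whatever definition is chosen, monotonicity requires a positive answer to the following.

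\begin{ques}\label{qmain}
Suppose there is a bounded, injective, $\Gamma$-equivariant linear map $\ell^p(\Gamma;\kk^m)\to\ell^p(\Gamma;\kk^n)$. Is $m\leq n$? If the image is also dense, is $m=n$?
\end{ques}

The main theorem of \cite{Go1} answers the first part positively when $\Gamma$ is amenable and the map is of finite type (a convolution with finitely supported kernel). The purpose of this article is to show that the answer becomes negative for summable kernels, unless $\Gamma$ is close to being abelian. Amenability does not help.

Let $\Delta$ be the FC-centre of $\Gamma$, the normal subgroup of elements whose conjugacy class is finite. Two hypotheses will be used.
\begin{itemize}
\item[(E)] The group $\Gamma/\Delta$ has infinite exponent: it has an element of infinite order, or elements of arbitrarily large finite order.
\item[(S)] There is a subgroup $\Lambda\subset\Gamma$ with $\Lambda\cap\Delta=\{e\}$ which is either infinite cyclic, or infinite and locally finite.
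\end{itemize}

\begin{teo}\label{tmain}
Assume that $\Gamma$ satisfies \emph{(E)} or \emph{(S)}. There are $a_1,a_2,\ldots\in\ell^1(\Gamma)$ such that, for every $m\geq1$ and every $p\in[1,2[$, the equivariant map
\[
T_m:\ell^p(\Gamma;\kk^m)\to\ell^p(\Gamma),\qquad T_m(x_1,\ldots,x_m)=\sum_{j=1}^m x_j*a_j
\]
is injective. Under \emph{(S)}, the $a_j$ can be chosen so that, in addition, every $T_m$ has dense image for every $p\in\,]1,\infty[$.
\end{teo}

For the most familiar classes of groups this settles question \ref{qmain}.

\begin{cor}\label{cdich}
Let $\Gamma$ be finitely generated and either elementary amenable or linear. Let $p\in\,]1,\infty[$ with $p\neq2$, and let $q\in[1,2[$. The following are equivalent.
\begin{itemize}
\item[(i)] $\Gamma$ is not virtually abelian.
\item[(ii)] There is a weak isomorphism $\ell^p(\Gamma;\kk^m)\to\ell^p(\Gamma;\kk^n)$ for some $m\neq n$.
\item[(iii)] There is a bounded equivariant injection $\ell^q(\Gamma;\kk^m)\to\ell^q(\Gamma;\kk^n)$ for some $m>n$.
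\end{itemize}
\end{cor}

When $\Delta$ is trivial, the target can be taken much smaller than $\ell^p(\Gamma)$.

\begin{teo}\label{tcollapse}
Assume that $\Delta=\{e\}$ and that $\Gamma$ has infinite exponent. Let $p\in[1,2[$, and let $Y\subset\ell^p(\Gamma;V)$ be a closed invariant subspace containing a non-zero summable element. Then for every $m$ there is a bounded equivariant injection $\ell^p(\Gamma;\kk^m)\to Y$.

In particular, any two non-zero closed invariant subspaces of $\ell^1(\Gamma;V)$ and $\ell^1(\Gamma;V')$ inject equivariantly into each other.
\end{teo}

The closest earlier results are the following. Hayes \cite{Ha1} pointed out that the boundary map $\ell^1(F_n)^n\to\ell^1(F_n)$ of a free group is injective; this example depends on $p=1$ and on the geometry of the tree. Bartholdi \cite{Bar} showed that, over suitable fields, group algebras admit rank-decreasing injections exactly when the group is not amenable. Monod and Petersen \cite{MP} found an obstruction to $\ell^p$ dimension for all groups with an infinite elementary amenable subgroup. Their obstruction concerns $p>2$, and positivity or continuity along infinite chains of subspaces; Hayes \cite[\S1]{Ha2} draws a dual consequence for $p<2$. Theorem \ref{tmain} involves neither positivity, continuity nor additivity. It shows that normalization and invariance are already incompatible.

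Section \ref{sprop} gives the consequences for dimension functions, including a counterexample to the invariance property asserted in \cite{Go2}. Section \ref{sdef} fixes notation. Section \ref{ssign} contains the estimate on which everything rests, and section \ref{sinj} turns it into a criterion for injectivity. The criterion is verified under (S) in section \ref{sdense}, and under (E) in section \ref{sexp}. Section \ref{sinv} collects the forms of invariance which survive, and section \ref{sfin} contains remarks and questions.

%-------------------------------------------------------------------
\section{Properties}\label{sprop}
%-------------------------------------------------------------------

Fix $p$, and let $D$ assign a real number to each closed invariant subspace of each $\ell^p(\Gamma;V)$. A map is of \emph{$\ell^1$ type} if it is a right convolution with a summable matrix valued kernel. The first two properties below are numbered as in \cite{Go2}.
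\begin{itemize}
\item[P1] (Normalization) $D(\ell^p(\Gamma;V))=\dim_\kk V$.
\item[P2] (Invariance) If there is an injective map of finite type $Y\to Y'$, then $D(Y)\leq D(Y')$.
\item[P2$^+$] The same, for maps of $\ell^1$ type.
\item[P2$^w$] If there is a weak isomorphism of $\ell^1$ type $Y\to Y'$, then $D(Y)=D(Y')$.
\end{itemize}

For $\Gamma$ amenable with F{\o}lner sequence $\{\Omega_i\}$, Gournay's dimension \cite[Definition 3.4]{Go2} is
\[
\dlp Y=\lim_{\eps\to0}\ \limsup_{i\to\infty}\ \frac{d_\eps(Y,\Omega_i)}{|\Omega_i|}.
\]
Here $d_\eps(Y,\Omega)$ is the least codimension of a linear subspace whose intersection with the unit ball of $Y$ has diameter at most $\eps$ for the pseudo-norm $\|\cdot\|_{\ell^p(\Omega)}$. It satisfies P1.

\begin{teo}\label{tprop}
\begin{itemize}
\item[(a)] Under \emph{(E)} or \emph{(S)}, and for $p\in[1,2[$, no $D$ satisfies \emph{P1} and \emph{P2}$^+$.
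\item[(b)] Under \emph{(S)}, and for $p\in\,]1,\infty[$ with $p\neq2$, no $D$ satisfies \emph{P1} and \emph{P2}$^w$.
\item[(c)] If $\Gamma$ is amenable and satisfies \emph{(E)} or \emph{(S)}, then $\dlp$ fails \emph{P2} for every $p\in[1,2[$.
\end{itemize}
\end{teo}

\begin{proof}
Part (a), and part (b) for $p<2$, follow from theorem \ref{tmain} with $m=2$. For $p>2$, let $p'$ be the conjugate exponent. By reflexivity, the adjoint of the weak isomorphism $T_2$ on $\ell^{p'}$ is a weak isomorphism $\ell^p(\Gamma)\to\ell^p(\Gamma;\kk^2)$, and it is again of $\ell^1$ type.

For (c), take $m\geq2$ and let
\[
Y=\{(x,T_mx)\mid x\in\ell^p(\Gamma;\kk^m)\}\subset\ell^p(\Gamma;\kk^{m+1}).
\]
This subspace is closed and invariant. The last coordinate is an injective map of finite type $Y\to\ell^p(\Gamma)$, so P2 would give $\dlp Y\leq1$.

Given a finite set $\Omega$, the vectors $w=(x,T_mx)$ with $x$ supported in $\Omega$ form a space of dimension $m|\Omega|$. They satisfy $\|w\|_p\leq C\|w\|_{\ell^p(\Omega)}$, with $C$ independent of $\Omega$. Any subspace of codimension less than $m|\Omega|$ contains such a $w$ of norm $1$, and the pseudo-distance from $w$ to $-w$ is at least $2/C$. Hence $d_\eps(Y,\Omega)\geq m|\Omega|$ for $\eps<2/C$, and $\dlp Y\geq m$.
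\end{proof}

\begin{rem}
Part (c) contradicts P2 as asserted in \cite[Theorems 2.1 and 8.4]{Go2}. The argument there takes elements of $Y$ to be supported in a F{\o}lner set, which is not possible in general. The proof of \cite[Theorem 1.2]{Go2} relies on P2, so it is incomplete for $p\in\,]1,2[$. The principle it uses, that two subspaces whose dimensions add up to more than $\dim_\kk V$ must meet, is false. Indeed, the graph $Y$ and $\ell^p(\Gamma;\kk^m)\oplus\{0\}$ both have dimension at least $m$ in $\ell^p(\Gamma;\kk^{m+1})$, and their intersection is $\{0\}$.
\end{rem}

The following table records which implications are true (T) or false (F) for bounded equivariant maps $\ell^p(\Gamma;\kk^m)\to\ell^p(\Gamma;\kk^n)$, when $\Gamma$ satisfies (S). The entries T are proved in proposition \ref{pinv}.
\begin{center}
\begin{tabular}{l|cccc}
 & $p=1$ & $1<p<2$ & $p=2$ & $2<p<\infty$\\
\hline
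injective $\Rightarrow m\leq n$ & F & F & T & T\\
dense image $\Rightarrow m\geq n$ & T & T & T & F\\
weak isomorphism $\Rightarrow m=n$ & T & F & T & F\\
isomorphism $\Rightarrow m=n$ & T & T & T & T
\end{tabular}
\end{center}

\begin{proof}[Proof of corollary \ref{cdich}]
If $\Gamma$ is virtually abelian, proposition \ref{pinv}(d) excludes (iii). Applied to a weak isomorphism and to its adjoint, it also excludes (ii).

Assume (i). By theorem \ref{tmain} and duality it suffices to check (S). The quotient $\Gamma/\Delta$ is infinite. Otherwise $\Delta$ would be finitely generated, and its centre, the intersection of finitely many centralizers of finite index, would have finite index in $\Gamma$. It remains to find an element of infinite order in $\Gamma/\Delta$, since any lift of it generates a suitable $\Lambda$.

If $\Gamma$ is elementary amenable, this follows from Chou's theorem that elementary amenable torsion groups are locally finite \cite[Theorem 2.3]{Chou}. If $\Gamma$ is linear, let $\Gamma_0$ be its identity component for the Zariski topology. It is normal of finite index, and lies in every closed subgroup of finite index. Centralizers are closed, so $\Delta$ is the centralizer of $\Gamma_0$. Thus $\Gamma/\Delta$ acts faithfully, by conjugation, on the linear span of $\Gamma_0$. Linear torsion groups are locally finite by Schur's theorem \cite{We}, so $\Gamma/\Delta$ is not a torsion group.
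\end{proof}

%-------------------------------------------------------------------
\section{Definitions}\label{sdef}
%-------------------------------------------------------------------

Convolution is $(x*y)(\gamma)=\sum_\eta x(\eta)y(\eta^{-1}\gamma)$, and $\check u(\gamma)=u(\gamma^{-1})$. The Dirac mass at $\gamma$ is $\delta_\gamma$. Translation by $\gamma$ is $x\mapsto\delta_\gamma*x$, so right convolutions are equivariant. The inequalities
\[
\|x*a\|_p,\ \|a*x\|_p\leq\|a\|_1\|x\|_p,\qquad \|x*y\|_\infty\leq\|x\|_p\|y\|_{p'},\qquad \|x\|_r\leq\|x\|_p\quad(r\geq p)
\]
will be used without comment.

For $h\in\ell^2(\Gamma)$ put $h^\gamma=\delta_\gamma*h*\delta_{\gamma^{-1}}$, and let $h^\natural$ be the orthogonal projection of $h$ on the conjugation invariant elements of $\ell^2(\Gamma)$. These elements are supported in $\Delta$. Consequently
\begin{equation}\label{enat}
h^\natural=h(e)\,\delta_e\qquad\text{whenever $h$ vanishes on }\Delta\smallsetminus\{e\}.
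\end{equation}
Furthermore, $h^\natural$ lies in the closed convex hull of the $h^\gamma$. Indeed, the point of least norm in this hull is conjugation invariant, and all points of the hull have the same projection.

\begin{defi}\label{dporous}
An invariant linear subspace $J\subset\ell^1(\Gamma)$, not necessarily closed, is \emph{porous} if for every finite set $F\subset J$ and every $\eps>0$ there are $g\in\ell^2(\Gamma)$ and $c\in J$ with
\[
a*g=0\quad\text{for all }a\in F,\qquad\text{and}\qquad\|(c*g)^\natural-\delta_e\|_2<\eps .
\]
\end{defi}

In words, finitely many elements of $J$ always have a common kernel, and some other element of $J$ does not vanish on it.

%-------------------------------------------------------------------
\section{Random signs}\label{ssign}
%-------------------------------------------------------------------

An average of conjugates of $h$ is a sum of many two-sided translates. In $\ell^r$ with $r>2$ it can be replaced by a single product. The reason is that a sum with random signs can be spread so thinly that it becomes small in $\ell^r$, although not in $\ell^2$. This gap between $\ell^r$ and $\ell^2$ is a classical tool in the study of thin sets and of closures of translates; see for instance \cite{LO}.

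\begin{lem}\label{lsign}
Let $\Gamma$ be infinite, $h\in\ell^2(\Gamma)$, $r\in\,]2,\infty[$ and $\eps>0$. There is a finitely supported $u:\Gamma\to\rr$ such that $\|u*h*\check u-h^\natural\|_r<\eps$.
\end{lem}

\begin{proof}
Choose a finitely supported probability measure $t$ with
\begin{equation}\label{eavg}
\Big\|\sum_\gamma t(\gamma)h^\gamma-h^\natural\Big\|_2<\eps/2 .
\end{equation}
Conjugation is isometric and fixes $h^\natural$, so \eqref{eavg} persists when $t$ is replaced by $\nu*t$, for any finitely supported probability measure $\nu$. Taking $\nu$ uniform on $N$ points, one may assume $t\leq1/N$, where $N$ is as large as desired.

Let $\sigma_\gamma$ be independent uniform signs, and put $u(\gamma)=\sigma_\gamma\sqrt{t(\gamma)}$. Then
\[
u*h*\check u=\sum_\gamma t(\gamma)h^\gamma+Z,\qquad
Z(\xi)=\sum_{\gamma\neq\eta}\sigma_\gamma\sigma_\eta\sqrt{t(\gamma)t(\eta)}\;h(\gamma^{-1}\xi\eta).
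\]
The products $\sigma_\gamma\sigma_\eta$, indexed by unordered pairs, are orthonormal. Therefore
\[
\mathbb{E}|Z(\xi)|^2\leq v(\xi):=2\sum_{\gamma,\eta}t(\gamma)t(\eta)\,|h(\gamma^{-1}\xi\eta)|^2 .
\]
Summing over $\xi$ gives $\sum_\xi v(\xi)=2\|h\|_2^2$. Bounding $t(\eta)$ by $1/N$ and summing over $\eta$ gives $v(\xi)\leq2\|h\|_2^2/N$.

By Bonami's inequality \cite{Bon}, every polynomial $Q$ of degree at most $2$ in independent uniform signs satisfies $\mathbb{E}|Q|^r\leq C_r(\mathbb{E}|Q|^2)^{r/2}$, where $C_r$ depends only on $r$. Hence
\[
\mathbb{E}\|Z\|_r^r\leq C_r\sum_\xi v(\xi)^{r/2}\leq C_r\,(2\|h\|_2^2)^{r/2}\,N^{1-r/2}.
\]
Since $r>2$, for $N$ large some choice of signs gives $\|Z\|_r<\eps/2$. Together with \eqref{eavg}, this proves the lemma.
\end{proof}

%-------------------------------------------------------------------
\section{Injectivity}\label{sinj}
%-------------------------------------------------------------------

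In the next statement the first coordinate is set apart. It will be used in section \ref{sdense} to make the image dense.

\begin{prop}\label{pbaire}
Let $\Gamma$ be infinite, let $J$ be porous, and let $P\subset J$ be non-empty. Let $\mathfrak B$ be a Fr\'echet space with $J\subset\mathfrak B\subset\ell^1(\Gamma)$, the last inclusion being continuous. Put
\[
X=\overline P\times\overline J\times\overline J\times\cdots,
\]
with closures taken in $\mathfrak B$. There is a dense $G_\delta$ set of $(a_1,a_2,\ldots)\in X$ with the following property: if $m\geq2$, $p\in[1,2[$, $x_1,\ldots,x_m\in\ell^p(\Gamma)$ and $\sum_jx_j*a_j=0$, then $x_2=\cdots=x_m=0$.
\end{prop}

\begin{proof}
For integers $2\leq i\leq m$ and $k\geq1$, put $r=2+1/k$. Let $U_{m,i,k}$ be the set of points of $X$ for which some $f\in\ell^2(\Gamma)$ satisfies
\begin{equation}\label{eU}
\|a_i*f-\delta_e\|_r+\sum_{j\leq m,\ j\neq i}\|a_j*f\|_r<1/k .
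\end{equation}
For fixed $f$ the left-hand side is continuous on $X$, so $U_{m,i,k}$ is open.

To see that it is dense, start from a point of $P\times J\times J\times\cdots$. Apply definition \ref{dporous} to $F=\{a_1,\ldots,a_m\}$ and $\eps=1/(2k)$, obtaining $g$ and $c$. Lemma \ref{lsign}, applied to $h=c*g$, gives a finitely supported $u$ with
\[
\|u*c*g*\check u-\delta_e\|_r<1/k .
\]
For $s>0$, replace $a_i$ by $a_i'=a_i+s\,u*c\in J$, and put $f=s^{-1}g*\check u$. Then $a_j*f=0$ for all $j\leq m$, while $a_i'*f=u*c*g*\check u$. The modified point thus belongs to $U_{m,i,k}$. It tends to the original point as $s\to0$.

The space $X$ is completely metrizable, so the intersection of all the $U_{m,i,k}$ is a dense $G_\delta$. Take a point in it, and suppose that $\sum_{j\leq m}x_j*a_j=0$, with $x_j\in\ell^p(\Gamma)$ and $p<2$. Fix $i\in\{2,\ldots,m\}$. Take $k$ so large that $2+1/k\leq p'$, and take $f$ as in \eqref{eU}. Since $x_j$ and $f$ are in $\ell^2$ and $a_j$ is in $\ell^1$, the triple convolutions converge absolutely at each point. So $\sum_jx_j*(a_j*f)=0$, that is,
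\[
x_i=x_i*(\delta_e-a_i*f)-\sum_{j\neq i}x_j*(a_j*f).
\]
By H\"older's inequality, $\|x_i\|_\infty\leq k^{-1}\max_j\|x_j\|_p$. Letting $k\to\infty$ gives $x_i=0$.
\end{proof}

Taking $P=\{0\}$ and shifting the indices gives the following.

\begin{cor}\label{cbaire}
With $\Gamma$, $J$ and $\mathfrak B$ as above, there are $a_1,a_2,\ldots\in\mathfrak B$ such that $T_m$ is injective on $\ell^p(\Gamma;\kk^m)$ for all $m$ and all $p\in[1,2[$.
\end{cor}

%-------------------------------------------------------------------
\section{Dense image}\label{sdense}
%-------------------------------------------------------------------

Assume (S) throughout this section. Nested cut-offs like those below are also used by Monod and Petersen \cite{MP}.

\begin{lem}\label{lcut}
There are real, symmetric, pairwise commuting $\phi_1,\phi_2,\ldots\in\ell^1(\Lambda)$ such that
\begin{itemize}
\item[(a)] $0\leq\phi_n\leq1$ as convolution operators on $\ell^2(\Lambda)$;
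\item[(b)] $\phi_n*\phi_l=\phi_l$ for $l>n$;
\item[(c)] $\phi_n(e)$ is strictly decreasing, and $\|\phi_n\|_q\to0$ for every $q>1$.
\end{itemize}
They decay faster than any power if $\Lambda$ is cyclic, and have finite support if $\Lambda$ is locally finite.
\end{lem}

\begin{proof}
If $\Lambda$ is locally finite, take the uniform probability measures on a strictly increasing sequence of finite subgroups.

If $\Lambda=\langle\gamma\rangle$, fix a smooth even $\psi:\rr\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\phi_n$ have Fourier transform $\psi(2^n\theta)$ for $\theta\in[-\pi,\pi]$. Then (a) and (b) are clear. Moreover $\phi_n(\gamma^j)=2^{-n}\Psi(2^{-n}j)$ for a Schwartz function $\Psi$ with $\Psi(0)>0$. This gives $\|\phi_n\|_q=O(2^{-n(1-1/q)})$, and (c) follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{tmain} under \emph{(S)}]
Put $c_n=\delta_e-\phi_n$, so that $c_n*\phi_l=0$ for $l>n$. Let $J$ be the linear span of all left translates of the $c_n$.

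The space $J$ is porous. Indeed, a finite set $F\subset J$ involves only $c_1,\ldots,c_n$ for some $n$. Take
\[
g=\frac{\phi_{n+1}}{\phi_{n+1}(e)-\phi_{n+2}(e)}\qquad\text{and}\qquad c=c_{n+2}.
\]
Then $a*g=0$ for all $a\in F$. The function $c*g$ is supported in $\Lambda$ and equals $1$ at $e$, so $(c*g)^\natural=\delta_e$ by \eqref{enat}.

Let $P\subset J$ be the set of finite linear combinations of the $c_n$ with non-negative coefficients. Let $\mathfrak B$ be as in proposition \ref{pbaire}; for instance $\mathfrak B=\ell^1(\Gamma)$ will do. For $k\geq1$, the set
\[
O_k=\{a\in\overline P\mid \|v*a-\delta_e\|_{1+1/k}<1/k\text{ for some }v\in\ell^1(\Gamma)\}
\]
is open in $\overline P$.

It is also dense. Given $a\in P$, choose $n$ with $\|\phi_n\|_{1+1/k}<1/k$. For $s\in\,]0,1[$ put
\[
a'=a+s\,c_{n+1}\in P\qquad\text{and}\qquad d=a'+\phi_{n+1}.
\]
By lemma \ref{lcut}(a), $d\geq s$ as an operator on $\ell^2(\Lambda)$. So $d$ is invertible in $\ell^1(\Lambda)$. This is Wiener's lemma if $\Lambda$ is cyclic; otherwise $d$ lies in the group algebra of a finite subgroup. Since $c_n*\phi_{n+1}=0$, one has $c_n*a'=c_n*d=d*c_n$. Therefore $v=d^{-1}*c_n$ satisfies $v*a'=\delta_e-\phi_n$. Hence $a'\in O_k$, and $a'\to a$ as $s\to0$.

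By Baire's theorem, there is a point $(a_j)$ as in proposition \ref{pbaire} with $a_1\in\bigcap_kO_k$. For each $p\in\,]1,\infty[$, the closure of the image of $x\mapsto x*a_1$ in $\ell^p(\Gamma)$ is invariant and contains $\delta_e$. It is thus the whole space, and every $T_m$ has dense image.

Finally, $a_1$ is real and symmetric. So $x\mapsto x*a_1$ is self-adjoint on $\ell^2(\Gamma)$, and it is injective there because its image is dense. If $T_m(x_1,\ldots,x_m)=0$ in $\ell^p$ with $p<2$, proposition \ref{pbaire} gives $x_j=0$ for $j\geq2$. Then $x_1*a_1=0$, so $x_1=0$ too.
\end{proof}

%-------------------------------------------------------------------
\section{Groups of infinite exponent}\label{sexp}
%-------------------------------------------------------------------

Under (E) there need not be a nested family of cut-offs. Common kernels will instead come from counting von Neumann dimensions.

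Let $M$ be the von Neumann algebra generated by left translations on complex $\ell^2(\Gamma)$. It contains $\ell^1(\Gamma)$, acting by left convolution. Identify $A\in M$ with $A\delta_e\in\ell^2(\Gamma)$. Write the centre of $M$ as $L^\infty(\Xi,\mu)$, where the probability measure $\mu$ is given by the canonical trace. The map $A\mapsto A^\natural$ is then the centre-valued trace. Let $\rk A\in L^\infty(\Xi,\mu)$ be the centre-valued trace of the support projection of $A$. The following facts are standard (see \cite{KR}).
\begin{itemize}
\item $\rk(AB)\leq\min(\rk A,\rk B)$ and $\rk(A+B)\leq\rk A+\rk B$.
\item If $E$ is the projection on $\bigcap_j\ker A_j$, then $\rk(1-E)\leq\sum_j\rk A_j$.
\item The central support of $A$ is $\{\rk A>0\}=\{(AA^*)^\natural>0\}$.
\item If $AMB=0$, then $A$ and $B$ have disjoint central supports.
\end{itemize}

\begin{lem}\label{lsmall}
Under \emph{(E)}, for every $\eta\in\,]0,1[$ there is a real $b\in\ell^1(\Gamma)$ with $0<\rk b\leq\eta$ almost everywhere.
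\end{lem}

\begin{proof}
Choose $\gamma$ whose order $k$ in $\Gamma/\Delta$, possibly infinite, exceeds $4/\eta$. For a continuous real function $f$ on the unit circle, let $f_k$ be its average under rotation by the $k$-th roots of unity. If $k=\infty$, let $f_k$ be its mean value.

By \eqref{enat}, $(\delta_{\gamma^j})^\natural=0$ unless $\gamma^j\in\Delta$. So $f(\gamma)^\natural=f_k(\gamma)^\natural$ for trigonometric polynomials, and hence for all continuous $f$. In particular,
\begin{equation}\label{erot}
\min f_k\leq f(\gamma)^\natural\leq\max f_k .
\end{equation}

Let $I$ be the open arc centred at $1$ of relative length $\eta/4$. Let $\psi\geq0$ be smooth, invariant under complex conjugation, and positive exactly on $I$. Then $b=\psi(\gamma)$ is real and summable. Since $1/k<\eta/4$, the function $(\psi^2)_k$ is positive everywhere. By \eqref{erot}, $\rk b>0$ almost everywhere.

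Let $\chi$ be continuous with values in $[0,1]$, equal to $1$ on $I$, and supported in an arc of relative length $\eta/2$. The support projection of $b$ is at most $\chi(\gamma)$, and $\chi_k\leq\eta/2+1/k\leq\eta$. By \eqref{erot} again, $\rk b\leq\eta$.
\end{proof}

\begin{lem}\label{lporous}
Assume \emph{(E)}. Let $y\in\ell^1(\Gamma)$ satisfy $\rk y\geq\kappa$ for some constant $\kappa>0$. Then $\ell^1(\Gamma)*y$ contains a porous subspace.
\end{lem}

\begin{proof}
By lemma \ref{lsmall}, choose $b_n$ with $0<\rk b_n\leq2^{-n-1}\kappa$ for $n\geq1$. Finitely supported real functions $v_n$ and vectors $g_n\in\ell^2(\Gamma)$ will be constructed inductively so that the elements $c_n=b_n*v_n*y$ satisfy
\begin{equation}\label{eind}
c_j*g_n=0\quad(j<n),\qquad\|(c_n*g_n)^\natural-\delta_e\|_2^2<1/n .
\end{equation}
The span of the left translates of the $c_n$ is then porous.

Suppose $c_1,\ldots,c_{n-1}$ are given, and let $E\in M$ be the projection on their common kernel (with $E=1$ if $n=1$). Then $\rk(1-E)\leq\kappa/2$, so $\rk(yE)\geq\kappa/2$. Thus $b_n$ and $yE$ both have full central support. For a finitely supported real $v$, put
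\[
q_v=\big((b_nvyE)(b_nvyE)^*\big)^\natural\in L^\infty(\Xi,\mu).
\]
If a central projection $\zeta$ satisfies $\zeta q_{\delta_\gamma}=0$ for all $\gamma$, then $\zeta b_nMyE=0$, and so $\zeta=0$. Hence there is a finite set $S\subset\Gamma$ such that
\[
\Xi_0=\Big\{\sum_{\gamma\in S}q_{\delta_\gamma}>0\Big\}
\]
has measure greater than $1-1/n$.

For almost every $\xi\in\Xi_0$, the map $v\mapsto q_v(\xi)$ is a non-zero, non-negative quadratic form on $\rr^S$. It is therefore positive for Lebesgue-almost every $v$. By Fubini's theorem there is $v_n\in\rr^S$ such that $q=q_{v_n}$ is positive almost everywhere on $\Xi_0$. This defines $c_n$, and $q=(c_nEc_n^*)^\natural$.

Choose $s>0$ with $\mu\{q\geq s\}>1-1/n$, and set
\[
g_n=E\,c_n^*\,\big(q^{-1}1_{\{q\geq s\}}\big)\in M\subset\ell^2(\Gamma).
\]
Then $c_j*g_n=0$ for $j<n$, and $(c_n*g_n)^\natural$ is the central projection $1_{\{q\geq s\}}$. Its squared distance to $\delta_e$ is $\mu\{q<s\}$, which proves \eqref{eind}. If $\kk=\rr$, all the $c_j$ are real, and $g_n$ can be replaced by its real part.
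\end{proof}

\begin{proof}[Proof of theorem \ref{tmain} under \emph{(E)}]
Apply lemma \ref{lporous} to $y=\delta_e$, and then corollary \ref{cbaire} with $\mathfrak B=\ell^1(\Gamma)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{tcollapse}]
Let $w\in Y$ be summable and non-zero, and let $y\in\ell^1(\Gamma)$ be a non-zero coordinate of $w$. Since $\Delta$ is trivial, $M$ is a factor, so $\rk y$ is a positive constant. Give $\mathfrak B=\ell^1(\Gamma)*y$ the quotient norm coming from $\ell^1(\Gamma)$. It is a Banach space, continuously included in $\ell^1(\Gamma)$.

By lemma \ref{lporous} and corollary \ref{cbaire}, there are $\beta_j\in\ell^1(\Gamma)$ such that the kernels $a_j=\beta_j*y$ make every $T_m$ injective. Consider the bounded equivariant map
\[
(x_1,\ldots,x_m)\mapsto\sum_jx_j*\beta_j*w .
\]
It takes values in the closed span of the translates of $w$, hence in $Y$. It is injective because one of its coordinates is $T_m$. The last assertion of the theorem follows by restricting this map to a subspace.
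\end{proof}

%-------------------------------------------------------------------
\section{Invariance}\label{sinv}
%-------------------------------------------------------------------

The following statements delimit theorem \ref{tmain}. Their proofs use only standard tools. For sofic groups, (b) is contained in the work of Hayes \cite{Ha1}, and (e) is a small extension of \cite[Theorem 1.1]{Go1}.

\begin{prop}\label{pinv}
Let $p\in[1,\infty[$, and let $T:\ell^p(\Gamma;\kk^m)\to\ell^p(\Gamma;\kk^n)$ be bounded and equivariant.
\begin{itemize}
\item[(a)] If $p\geq2$ and $T$ is injective, then $m\leq n$.
\item[(b)] If $p\leq2$ and $T$ has dense image, then $m\geq n$.
\item[(c)] If $T$ is an isomorphism, or if $p=1$ and $T$ is a weak isomorphism, then $m=n$.
\item[(d)] If $\Gamma$ is virtually abelian and $T$ is injective, then $m\leq n$.
\item[(e)] If $\Gamma$ is amenable and $T$ is injective, of $\ell^1$ type and with closed image, then $m\leq n$.
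\end{itemize}
\end{prop}

\begin{proof}
A closed invariant subspace of $\ell^2(\Gamma;V)$ generated by $k$ vectors has von Neumann dimension at most $k$.

(a) The $n$ coordinates of $x\mapsto(Tx)(e)$ are given by vectors in $\ell^{p'}\subset\ell^2$. So the elements of $\ker T$ lying in $\ell^2(\Gamma;\kk^m)$ form the orthogonal complement of the translates of $n$ vectors. This complement has dimension at least $m-n$.

(b) The images of the $m$ Dirac masses at $e$ lie in $\ell^2$. Their translates span a dense subspace of $\ell^p(\Gamma;\kk^n)$, hence of $\ell^2(\Gamma;\kk^n)$.

(c) For an isomorphism, apply (a) or (b) to $T$ and $T^{-1}$. If $p=1$ and the image is dense, approximate preimages of the $n$ Dirac masses at $e$ define an equivariant map $R$ with $\|TR-1\|<1$. Then $T$ is onto.

(d) By (a), assume $p\leq2$. Passing to an abelian subgroup of finite index multiplies $m$ and $n$ by the index, so assume $\Gamma$ abelian. Bounded equivariant operators on $\ell^p(\Gamma)$ are convolutions with elements of $\ell^p\subset\ell^2$, and so they form a commutative ring. Over a non-zero commutative ring, $n$ homogeneous linear equations in $m>n$ unknowns have a non-zero solution \cite[\S1D]{Lam}. Applying such a solution to $\delta_e$ gives a non-zero element of $\ker T$.

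(e) The map $T$ is bounded below. So is a sufficiently good truncation $T'$ of it, whose kernel is supported in a finite set $F$. Since $T'$ sends functions supported in $\Omega$ injectively to functions supported in $\Omega F$, one has $m|\Omega|\leq n|\Omega F|$ for every finite $\Omega$. Amenability gives $m\leq n$.
\end{proof}

%-------------------------------------------------------------------
\section{Further remarks and questions}\label{sfin}
%-------------------------------------------------------------------

\begin{rem}\label{rdecay}
The freedom in the choice of $\mathfrak B$ in section \ref{sdense} controls the decay of the kernels. If $\Gamma$ is finitely generated and $\Lambda$ is cyclic, one can require $\sum_\gamma|a_j(\gamma)|(1+|\gamma|)^k<\infty$ for all $k$, where $|\cdot|$ is the word length. If $\Lambda$ is locally finite, then $J$ consists of finitely supported functions. One can then require $\sum_\gamma|a_j(\gamma)|\,\omega(\gamma)<\infty$ for any prescribed weight $\omega\geq1$. For the lamplighter group, therefore, no weighted summability condition can replace finite type in \cite[Theorem 1.1]{Go1}.
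\end{rem}

\begin{rem}
There is also a non-linear consequence at $p=2$. Under (E) or (S), with real $a_j$, the formula
\[
(x_1,\ldots,x_m)\mapsto\sum_jx_j^3*a_j
\]
defines a continuous, equivariant, injective cubic map $\ell^2(\Gamma;\rr^m)\to\ell^2(\Gamma;\rr)$. Indeed, the pointwise cube is an injection of $\ell^2$ into $\ell^1$. So von Neumann dimension is not monotone under equivariant polynomial injections.
\end{rem}

Among finitely generated groups, the first part of question \ref{qmain} is left undecided here only when $p<2$ and $\Gamma/\Delta$ is an infinite group of finite exponent.

\begin{ques}
Does the injectivity statement of theorem \ref{tmain} hold for every finitely generated group which is not virtually abelian?
\end{ques}

When $\Lambda$ is cyclic, the construction uses Fourier transforms which vanish on an arc. Such functions cannot come from kernels with exponential decay.

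\begin{ques}
For the Heisenberg group, can $T_2$ be injective on $\ell^1(\Gamma;\kk^2)$ when $a_1$ and $a_2$ decay exponentially?
\end{ques}

\end{document}
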